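\documentclass[onecolumn,11pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\avgrad}{\overline{\mathrm{rad}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Multiple Packing:\\A Lower Bound via One Ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of points of norm at most $\sqrt{nP}$ in $\bR^n$ is an average-radius multiple packing if any $L$ of its points have mean squared distance greater than $nN$ from their centroid. Zhang and Vatedka proved that, for $N/P\le(L-1)/L$, such sets exist with asymptotic rate
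$\frac12\big[\ln\frac{(L-1)P}{LN}+\frac1{L-1}\ln\frac{P}{L(P-N)}\big]$.
We give a short geometric proof of this theorem. Viewed as points of $\bR^{nL}$, all $L$-tuples that violate the packing condition lie in one explicit ellipsoid, and the volume of that ellipsoid gives the rate. Apart from the usual expurgation step, the proof needs only Pythagoras' theorem and the volume of a Euclidean ball. It yields an explicit bound for every dimension and every list size, and it shows that codes drawn uniformly from the ball attain the rate. We also recover the corresponding statement for spherical codes and check that the underlying exponent is exact for both ensembles.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Multiple packing relaxes sphere packing by allowing the balls to overlap a bounded number of times. Fix $P,N>0$ and $L\in\bZ_{\ge2}$. A set $\cC\subset\bR^n$ of points of norm at most $\sqrt{nP}$ is a \emph{$(P,N,L-1)$-multiple packing} if no ball of radius $\sqrt{nN}$ contains $L$ of its points. Its \emph{rate} is $\frac1n\ln|\cC|$, and $C_{L-1}(P,N)$ denotes the best rate attainable as $n\to\infty$. In the language of coding theory, $\cC$ is a list-decodable code: after any perturbation of length at most $\sqrt{nN}$, at most $L-1$ candidates remain for the transmitted point.

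A more demanding condition asks that any $L$ points of $\cC$ have mean squared distance greater than $nN$ from their centroid. Such sets are called \emph{average-radius} multiple packings. Their best rate is denoted by $\overline C_{L-1}(P,N)$, and it is at most $C_{L-1}(P,N)$.

For $L=2$ the two conditions agree, and a volume argument gives the rate $\frac12\ln\frac{P^2}{4N(P-N)}$ when $N\le P/2$ \cite{Bla62}. For general $L$ and $N/P\le(L-1)/L$, the best lower bound we know of is
\begin{equation}
\label{eqn:rate}
R^*=R^*(P,N,L):=\frac12\left[\ln\frac{(L-1)P}{LN}+\frac1{L-1}\ln\frac{P}{L(P-N)}\right].
\end{equation}
Blinovsky \cite{Bli99} stated that $C_{L-1}(P,N)\ge R^*$. Zhang and Vatedka reported gaps in his argument and proved the inequality through error exponents of the Gaussian channel \cite{ZVb}. The main theorem of their paper \cite{ZVa} is the stronger inequality $\overline C_{L-1}(P,N)\ge R^*$. The purpose of this note is to give a simpler proof of that theorem.

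\section{Related works}
\label{sec:related}

The closest work is the section ``Improved analysis of spherical codes'' of \cite{ZVa}. There the codewords are Gaussian vectors conditioned on a thin shell, and the probability that $L$ of them violate the packing condition is estimated by Gallager's method \cite{Gal65}. For codewords uniform in the ball, the same paper obtains a smaller rate from a Khinchin inequality of K\"onig and Kwapie\'n \cite{KK01}. It remarks that the sharper analysis does not extend easily to that ensemble. Packings without a norm constraint are treated in \cite{ZVc}.

A related computation appears in lattice sieving. Herold and Kirshanova \cite{HK17} estimate the probability that several random unit vectors have a short sum. They derive the density of the Gram matrix, which is proportional to a power of its determinant, and then maximize the determinant. Laarhoven \cite{Laa26} combines their estimates with expurgation. The same method can be adapted to long sums, which would give another route to \eqref{eqn:rate}. Our proof does not need the law of the Gram matrix.

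In the other direction, $C_{L-1}(P,N)\le\frac12\ln\frac{(L-1)P}{LN}$ by a result of Blachman and Few \cite{BF63}; see also \cite{Bli99,ZVa}, and \cite{BL11} for an improvement at low rates. For $L=2$, stronger upper bounds come from linear programming \cite{KL78}. An account of the recent progress on these is given in \cite{Sal26}.

\section{Our results}
\label{sec:results}

Let $N/P\le(L-1)/L$. Theorem~\ref{thm:main} states that in every dimension $n$ there is a $(P,N,L-1)$-average-radius multiple packing with at least
\[
\frac{e^{nR^*}}{12\sqrt n}
\]
points. Letting $n\to\infty$ gives $\overline C_{L-1}(P,N)\ge R^*$ over the whole range of parameters considered in \cite{ZVa}. The rate is therefore not new. What we add is the proof, the explicit bound for finite $n$, and the fact that expurgated ball codes attain $R^*$.

Zhang and Vatedka also state that expurgated spherical codes attain $R^*$ and that the exponent behind it is exact for that ensemble. Proposition~\ref{prop:spherical} obtains these two statements from the same ellipsoid. It is not used in the proof of Theorem~\ref{thm:main}.

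\section{Our techniques}
\label{sec:techniques}

As in \cite{ZVa}, we sample a random code and delete a point from each list that violates the packing condition. The whole task is to bound the probability of such a list. In \cite{ZVa} this takes five steps:
\begin{enumerate}
\item replacing the sphere by a Gaussian conditioned on a shell;
\item bounding the indicators of the shell and of the violation by exponentials, each with a free parameter;
\item evaluating an $L$-dimensional Gaussian integral through the matrix determinant lemma;
\item estimating the mass of the shell by a local central limit approximation;
\item maximizing over the two parameters.
\end{enumerate}
We sample uniformly from the ball, so that the probability is a ratio of volumes. The power constraint and the violation are two quadratic inequalities in $\bR^{nL}$. A single nonnegative combination of them describes an ellipsoid, and its volume replaces all five steps.

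The ingredients have the following precedents. Expurgation is the classical alteration method \cite[Chapter 3]{AS16}. Enclosing a set in a round body and comparing volumes is a familiar way to bound the measure of a spherical cap \cite{Bal97,Tko12}. Up to a constant factor, the quadratic form that defines our ellipsoid is the one in the Gaussian integral of \cite{ZVa} at the optimal parameters. The simplification comes from writing this form down at the start and using it as a set inclusion. Finally, the resulting exponent is also that of the Dasgupta--Gupta tail bound \cite{DG03} for the projection of a random unit vector of $\bR^{nL}$ onto a subspace of dimension $n(L-1)$. We do not use that bound.

\section{Organization of the paper}
\label{sec:org}

Sections~\ref{sec:prelim} and~\ref{sec:def} fix notation and definitions. Section~\ref{sec:expurgation} contains the expurgation step, and Section~\ref{sec:ball} proves the theorem. Spherical codes and the exactness of the exponent are the subject of Section~\ref{sec:spherical}. Section~\ref{sec:open} lists two questions.

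\section{Notation and preliminaries}
\label{sec:prelim}

The Euclidean norm is $\norm{\cdot}$. The closed ball and the sphere of radius $r$ about the origin of $\bR^m$ are $\cB^m(r)$ and $\cS^{m-1}(r)$. We write $|\cdot|$ for the cardinality of a finite set and for the volume of a body. Let $v_m:=|\cB^m(\sqrt m)|$.

The only result we quote in proving the theorem is the volume of a ball, together with Stirling's formula \cite[6.1.38]{AS64}.

\begin{fact}
\label{fact:volume}
For every $m\ge1$ there is $\theta_m\in(0,1)$ such that
\[
v_m=\frac{(\pi m)^{m/2}}{\Gamma(m/2+1)}=\frac{(2\pi e)^{m/2}}{\sqrt{\pi m}}\,e^{-\theta_m/(6m)}.
\]
\end{fact}

The powers of $2\pi e$ cancel in the ratio $v_{nL}/v_n^L$. Since $L/6\le(L-1)/3$ for $L\ge2$ and $\sqrt\pi\,e^{1/3}<3$, we get
\begin{equation}
\label{eqn:ratio}
\frac{v_{nL}}{v_n^L}\le(\pi n)^{(L-1)/2}e^{L/6}\le(3\sqrt n)^{L-1}.
\end{equation}

\section{Basic definitions and facts}
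\label{sec:def}

\begin{definition}[Average radius]
A \emph{list} is a tuple $x=(x_1,\dots,x_L)$ of points of $\bR^n$, regarded as a point of $\bR^{nL}$. Its centroid and its average squared radius are
\[
\bar x:=\frac1L\sum_{i=1}^Lx_i,\qquad
\avgrad^2(x):=\frac1L\sum_{i=1}^L\norm{x_i-\bar x}^2.
\]
The list is \emph{bad} if $\avgrad^2(x)\le nN$.
\end{definition}

\begin{definition}[Average-radius multiple packing]
A set $\cC\subset\cB^n(\sqrt{nP})$ is a \emph{$(P,N,L-1)$-average-radius multiple packing} if no $L$ distinct points of $\cC$ form a bad list. We put
\[
\overline C_{L-1}(P,N):=\limsup_{n\to\infty}\,\sup_{\cC}\frac1n\ln|\cC|,
\]
where the supremum is over all such packings in $\bR^n$.
\end{definition}

For every $y\in\bR^n$ we have $\frac1L\sum_i\norm{x_i-y}^2=\avgrad^2(x)+\norm{\bar x-y}^2$. Thus any list contained in a ball of radius $\sqrt{nN}$ is bad, which explains the inequality $\overline C_{L-1}(P,N)\le C_{L-1}(P,N)$.

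\section{Random coding with expurgation}
\label{sec:expurgation}

\begin{lemma}
\label{lem:expurgation}
Suppose that $L$ independent samples from an atomless distribution on $\cB^n(\sqrt{nP})$ form a bad list with probability $p$. Then there is a $(P,N,L-1)$-average-radius multiple packing with at least $\frac14p^{-1/(L-1)}$ points, obtained by expurgating samples from this distribution.
\end{lemma}

\begin{proof}
Some ball of radius $\sqrt{nN}$ has positive mass, so $0<p\le1$. Draw $M:=\lfloor p^{-1/(L-1)}\rfloor\ge\frac12p^{-1/(L-1)}$ independent points. They are almost surely distinct, and the expected number of bad $L$-subsets is
\[
\binom ML p\le\frac M2\,M^{L-1}p\le\frac M2.
\]
Fix an outcome with distinct points and at most $M/2$ bad subsets, and delete one point from each of these subsets. At least $M/2$ points remain, and no $L$ of them form a bad list.
\end{proof}

\section{Lower bounds via ball codes}
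\label{sec:ball}

\begin{theorem}
\label{thm:main}
Let $L\in\bZ_{\ge2}$ and $P,N>0$ satisfy $\frac NP\le\frac{L-1}L$. For every $n\ge1$ there is a $(P,N,L-1)$-average-radius multiple packing in $\bR^n$ with at least $e^{nR^*}/(12\sqrt n)$ points. In particular,
\[
\overline C_{L-1}(P,N)\ge R^*=\frac12\left[\ln\frac{(L-1)P}{LN}+\frac1{L-1}\ln\frac{P}{L(P-N)}\right].
\]
\end{theorem}

\begin{remark}
For fixed $N<P$, the bound tends to $\frac12\ln\frac PN$ as $L\to\infty$, and so does the upper bound of \cite{BF63}. This is how the large-$L$ limit of $\overline C_{L-1}(P,N)$ is identified in \cite{ZVa}. Since the factor $12\sqrt n$ does not involve $L$, Theorem~\ref{thm:main} also applies when $L$ grows with $n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
a:=L(P-N),\qquad b:=\frac{LN}{L-1}.
\]
The hypothesis on $N/P$ says that $a\ge b$, and \eqref{eqn:rate} says that $ab^{L-1}/P^L=e^{-2(L-1)R^*}$.

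Write a list $x\in\bR^{nL}$ as $x=u+w$, where
\[
u:=(\bar x,\dots,\bar x),\qquad w:=(x_1-\bar x,\dots,x_L-\bar x).
\]
These are the components of $x$ in two orthogonal subspaces: the constant lists, of dimension $n$, and the lists with sum zero, of dimension $n(L-1)$. If $x$ is a bad list of points of $\cB^n(\sqrt{nP})$, then
\begin{equation}
\label{eqn:constraints}
\norm u^2+\norm w^2=\sum_{i=1}^L\norm{x_i}^2\le nLP,\qquad
\norm w^2=L\,\avgrad^2(x)\le nLN.
\end{equation}
Multiply the first inequality by $\frac1a$ and the second by $\frac1b-\frac1a\ge0$, and add:
\begin{equation}
\label{eqn:ellipsoid}
\frac{\norm u^2}a+\frac{\norm w^2}b\le\frac{nL(P-N)}a+\frac{nLN}b=n+n(L-1)=nL.
\end{equation}
So $x$ lies in the ellipsoid $\cE$ obtained from $\cB^{nL}(\sqrt{nL})$ by scaling the first subspace by $\sqrt a$ and the second by $\sqrt b$. Hence the probability $p$ that $L$ independent uniform points of $\cB^n(\sqrt{nP})$ form a bad list satisfies
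\begin{equation}
\label{eqn:volume}
p\le\frac{|\cE|}{|\cB^n(\sqrt{nP})|^L}
=\frac{a^{n/2}\,b^{n(L-1)/2}\,v_{nL}}{P^{nL/2}\,v_n^L}
=e^{-n(L-1)R^*}\,\frac{v_{nL}}{v_n^L}.
\end{equation}
By \eqref{eqn:ratio}, $p\le(3\sqrt n\,e^{-nR^*})^{L-1}$. Lemma~\ref{lem:expurgation} now gives a packing with at least $e^{nR^*}/(12\sqrt n)$ points.
\end{proof}

\begin{remark}
No optimization is needed to find $a$ and $b$. When both inequalities in \eqref{eqn:constraints} are tight, $u$ has energy $nL(P-N)$ in $n$ dimensions and $w$ has energy $nLN$ in $n(L-1)$ dimensions. The numbers $a$ and $b$ are these two energies per dimension.
\end{remark}

\section{Spherical codes and the exact exponent}
\label{sec:spherical}

Keep the hypotheses of Theorem~\ref{thm:main}. Let $p_n$ and $q_n$ be the probabilities that $L$ independent uniform points of $\cB^n(\sqrt{nP})$ and of $\cS^{n-1}(\sqrt{nP})$, respectively, form a bad list.

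\begin{proposition}
\label{prop:spherical}
For $n\ge3$ we have $q_n\le p_{n-2}$. Moreover,
\[
\lim_{n\to\infty}-\frac1n\ln p_n=\lim_{n\to\infty}-\frac1n\ln q_n=(L-1)R^*.
\]
In particular, by Lemma~\ref{lem:expurgation}, expurgated uniform spherical codes attain the rate $R^*$.
\end{proposition}

\begin{proof}
\emph{Upper bounds.} Rescale the ball and the sphere to radius $1$, so that in every dimension a list is bad when $\avgrad^2\le N/P$. We use the classical fact that the first $n-2$ coordinates of a uniform point of $\cS^{n-1}(1)$ form a uniform point of $\cB^{n-2}(1)$. Indeed, this vector is rotation invariant and its squared norm has the $\mathrm{Beta}(\frac{n-2}2,1)$ law, so its norm is at most $r\in[0,1]$ with probability $r^{n-2}$. Deleting coordinates cannot increase $\avgrad^2$, and therefore $q_n\le p_{n-2}$. By \eqref{eqn:volume} and \eqref{eqn:ratio}, both $p_n$ and $q_n$ are at most $e^{-n(L-1)R^*+o(n)}$.

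\emph{Lower bounds.} Return to the original scale, and fix $0<t<1$ and $0<N'<N$. Let $a',b',\cE'$ be defined like $a,b,\cE$, with $N'$ in place of $N$. If $y=(y_1,\dots,y_L)$ is uniform in $\cB^{nL}(\sqrt{nL})$, then the list $x$ given by
\[
x_i:=t\big(\sqrt{a'}\,\bar y+\sqrt{b'}\,(y_i-\bar y)\big)
\]
is uniform in $t\cE'$. The vector $y$ is a standard Gaussian vector multiplied by a random scalar that tends to $1$ in probability. By the law of large numbers, $\langle y_i,y_j\rangle/n$ tends in probability to $1$ for $i=j$ and to $0$ for $i\ne j$. It follows that, in probability,
\[
\frac{\norm{x_i}^2}n\to t^2\,\frac{a'+(L-1)b'}L=t^2P,\qquad
\frac{\avgrad^2(x)}n\to t^2\,\frac{(L-1)b'}L=t^2N'.
\]
The radial projections $\hat x_i:=\sqrt{nP}\,x_i/\norm{x_i}$ thus satisfy $\norm{\hat x_i-x_i/t}/\sqrt n\to0$, and so $\avgrad^2(\hat x)/n\to N'$, again in probability.

Consequently, for large $n$, at least half of the volume of $t\cE'$ consists of lists $x$ of points of $\cB^n(\sqrt{nP})$ for which both $x$ and $\hat x$ are bad. Radial projection carries the uniform law on the ball to the uniform law on the sphere. Therefore
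\[
\min\{p_n,q_n\}\ge\frac{|t\cE'|}{2\,|\cB^n(\sqrt{nP})|^L}
=\frac{t^{nL}}2\,e^{-n(L-1)R^*(P,N',L)}\,\frac{v_{nL}}{v_n^L},
\]
by the volume computation in \eqref{eqn:volume}. The last factor is $e^{o(n)}$ by Fact~\ref{fact:volume}. Let $n\to\infty$, and then let $t\uparrow1$ and $N'\uparrow N$.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{enumerate}
\item Is $\overline C_{L-1}(P,N)>R^*$ for some parameters? By Proposition~\ref{prop:spherical}, this cannot be shown by feeding Lemma~\ref{lem:expurgation} a better estimate for the uniform ball or sphere.
\item Zhang and Vatedka \cite{ZVa} ask about multiple packing in $\ell_p$ norms. The inclusion \eqref{eqn:ellipsoid} rests on an orthogonal splitting, which is special to $\ell_2$. Is there a body of computable volume that plays the role of $\cE$ for other norms?
\end{enumerate}

\begin{thebibliography}{KK01}

\bibitem[AS64]{AS64}
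M.~Abramowitz and I.~A. Stegun, editors.
\emph{Handbook of Mathematical Functions}.
National Bureau of Standards, 1964.

\bibitem[AS16]{AS16}
N.~Alon and J.~H. Spencer.
\emph{The Probabilistic Method}.
Wiley, fourth edition, 2016.

\bibitem[Bal97]{Bal97}
K.~Ball.
An elementary introduction to modern convex geometry.
In \emph{Flavors of Geometry}, MSRI Publications 31, pages 1--58, 1997.

\bibitem[BF63]{BF63}
N.~M. Blachman and L.~Few.
Multiple packing of spherical caps.
\emph{Mathematika}, 10:84--88, 1963.

\bibitem[BL11]{BL11}
V.~Blinovsky and S.~Litsyn.
New asymptotic bounds on the size of multiple packings of the Euclidean sphere.
\emph{Discrete Comput. Geom.}, 46:626--635, 2011.

\bibitem[Bla62]{Bla62}
N.~M. Blachman.
On the capacity of a band-limited channel perturbed by statistically dependent interference.
\emph{IRE Trans. Inform. Theory}, 8:48--55, 1962.

\bibitem[Bli99]{Bli99}
V.~Blinovsky.
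Multiple packing of the Euclidean sphere.
\emph{IEEE Trans. Inform. Theory}, 45:1334--1337, 1999.

\bibitem[DG03]{DG03}
S.~Dasgupta and A.~Gupta.
An elementary proof of a theorem of Johnson and Lindenstrauss.
\emph{Random Structures Algorithms}, 22:60--65, 2003.

\bibitem[Gal65]{Gal65}
R.~G. Gallager.
A simple derivation of the coding theorem and some applications.
\emph{IEEE Trans. Inform. Theory}, 11:3--18, 1965.

\bibitem[HK17]{HK17}
G.~Herold and E.~Kirshanova.
Improved algorithms for the approximate $k$-list problem in Euclidean norm.
In \emph{Public-Key Cryptography (PKC)}, 2017. IACR ePrint 2017/017.

\bibitem[KK01]{KK01}
H.~K\"onig and S.~Kwapie\'n.
Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors.
\emph{Positivity}, 5:115--152, 2001.

\bibitem[KL78]{KL78}
G.~A. Kabatiansky and V.~I. Levenshtein.
On bounds for packings on a sphere and in space.
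\emph{Problemy Peredachi Informatsii}, 14(1):3--25, 1978.

\bibitem[Laa26]{Laa26}
T.~Laarhoven.
A note on sphere packing bounds for tuple lattice sieving.
arXiv:2609.08190, 2026.

\bibitem[Sal26]{Sal26}
A.~Salmon.
The rate of the Delsarte bound for binary codes and spheres.
arXiv:2610.21263, 2026.

\bibitem[Tko12]{Tko12}
T.~Tkocz.
An upper bound for spherical caps.
\emph{Amer. Math. Monthly}, 119:606--607, 2012.

\bibitem[ZV22a]{ZVa}
Y.~Zhang and S.~Vatedka.
Multiple packing: Lower and upper bounds.
arXiv:2211.04406, 2022.

\bibitem[ZV22b]{ZVb}
Y.~Zhang and S.~Vatedka.
Multiple packing: Lower bounds via error exponents.
arXiv:2211.04408, 2022.

\bibitem[ZV22c]{ZVc}
Y.~Zhang and S.~Vatedka.
Multiple packing: Lower bounds via infinite constellations.
arXiv:2211.04407, 2022.

\end{thebibliography}

\end{document}
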